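\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Average Length of Cycles in Rectangular Lattices of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length of a uniformly random cycle in the $L\times N$ lattice, with estimates that are uniform in the width $L$.
For every $L\ge2$, the average length is $\alpha_LN+\beta_L+o(1)$ with algebraic $\alpha_L$ and $\beta_L$, and the length obeys a local limit theorem.
Both statements remain valid for widths up to $c\log N$.
For wide lattices of any aspect ratio, we determine the logarithm of the number of cycles of a given length up to a boundary term, and prove a ratio limit theorem at every density.
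We also show that the variance of the length is at least a constant times the area, and that a random cycle in a wide lattice visits between 57\% and 97\% of the vertices.
\end{abstract}

\section{Introduction}
Cycles in a rectangular lattice, or confined self-avoiding polygons, are a basic model of a ring polymer in a channel or a box.
The $L\times N$ lattice has vertex set $\{0,\dots,N\}\times\{0,\dots,L\}$, and we put $V=(L+1)(N+1)$.
We assume $N\ge L\ge2$ throughout.
Let $C_{L,N}(k)$ be the number of cycles of length $k$, and let $X$ be the length of a uniformly random cycle.
Mori~\cite{mori} computed the bivariate generating function of $C_{3,N}(k)$ and deduced that $\E X=\alpha N+\beta+o(1)$ for $L=3$, where $\alpha\approx3.166$ and $\beta\approx0.961$ are algebraic.
We extend this to all widths, including widths that grow with $N$, and determine the limiting distribution.

\begin{theorem}\label{thm:strip}
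There are absolute constants $K,c>0$ with the following property.
For every $L\ge2$ there are algebraic numbers $\alpha_L,\beta_L,\sigma_L$ with $cL\le\sigma_L^2\le K^L$ such that, for all $N\ge K^L$ and all even $k$,
\begin{gather*}
|\E X-\alpha_LN-\beta_L|\le K^Le^{-N/K^L},\qquad |\Var X-\sigma_L^2N|\le K^L,\\
\left|\Pb(X=k)-\frac{2}{\sigma_L\sqrt{2\pi N}}\exp\left(-\frac{(k-\alpha_LN)^2}{2\sigma_L^2N}\right)\right|\le\frac{K^L}{N}.
\end{gather*}
\end{theorem}

In particular, $X$ is asymptotically normal whenever $L$ is at most a small constant times $\log N$.
The next two theorems allow any aspect ratio, so they include the square lattice $L=N$.

\begin{theorem}\label{thm:all}
There are absolute constants $K,c,L_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $N\ge L\ge2$, we have $\Var X\ge cV$ and $\max_k\Pb(X=k)\le K/\sqrt V$.
\item[(b)] For all $N\ge L\ge L_0$, the interval $[0.57V,\,0.97V]$ contains $\E X$, and it contains $X$ with probability at least $1-e^{-cV}$.
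Hence $0.57\le\alpha_L/(L+1)\le0.97$ for $L\ge L_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:coef}
There is a concave, continuously differentiable function $s$ on $(0,1)$ with the following property.
For every $\epsilon>0$, all $N\ge L\ge L_0(\epsilon)$ and all even $k\in[\epsilon V,(1-\epsilon)V]$,
\begin{align}
\log C_{L,N}(k)&=V\,s(k/V)+O_\epsilon(N),\label{eq:ldp}\\
\frac{C_{L,N}(k+2)}{C_{L,N}(k)}&=e^{2s'(k/V)}\left(1+O_\epsilon(L^{-1/2})\right).\label{eq:ratio}
\end{align}
\end{theorem}

Corollary~\ref{cor:weight} gives consequences for cycles with a weight $y$ per edge.

For narrow lattices, transfer matrices have long been used to study walks and polygons; see~\cite{alm,bes,enting}.
For one fixed $L$, results of the kind in Theorem~\ref{thm:strip} are what the standard theory of such matrices~\cite{fs} leads one to expect.
The new part is the control of the dependence on $L$.
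For squares, the growth constant of self-avoiding walks between opposite corners is known to exist~\cite{ah,wg}, and their average length is $\Theta(L^2)$~\cite{wg}.
Their free energy is convex and has a transition at the reciprocal of the connective constant~\cite{madras95}; see also~\cite{bgj}.
Whittington~\cite{whit} showed that cycles have the same growth constant, and bounded the subdominant term.
Duminil-Copin, Kozma and Yadin~\cite{dky} proved that supercritical walks fill space, and asked whether they have a limiting density.
To our knowledge, Theorems~\ref{thm:all} and~\ref{thm:coef} are new also for squares.

The main tool is a pattern theorem that holds uniformly in $L$ and $N$.
The idea of inserting local patterns and deducing a ratio limit theorem is due to Kesten~\cite{kesten}; see also~\cite{madras99}.
Here a pattern must be inserted where the cycle may already occupy every vertex, and the result must still be a single cycle.
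Lemma~\ref{lem:window} does this.

The rest of the paper has four sections.
Section~\ref{sec:cycles} proves the pattern theorem and Theorem~\ref{thm:all}(a).
Section~\ref{sec:length} analyzes the bivariate generating function and proves Theorem~\ref{thm:strip}.
Section~\ref{sec:general} proves Theorems~\ref{thm:coef} and~\ref{thm:all}(b).
Section~\ref{sec:sum} states what remains open.

\section{Cycles in the $L\times N$ lattice}\label{sec:cycles}
The length $|\gamma|$ of a cycle $\gamma$ is also its number of vertices.
Let $Z(t)=\sum_\gamma e^{t|\gamma|}$, and let $\Pb_t$ give $\gamma$ the probability $e^{t|\gamma|}/Z(t)$.
Thus $\Pb_0=\Pb$.
Positive constants $c$ may change from line to line.

\subsection{Joining cycles}
A \emph{switch} is a pair of opposite sides of a unit face.

\begin{lemma}\label{lem:merge}
Let $H$ be a union of vertex-disjoint cycles, and let a family of pairwise disjoint switches contained in $H$ be given.
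Call two cycles adjacent if one of these switches has an edge in each.
If this adjacency graph is connected, then replacing some of the switches by the other two sides of their faces turns $H$ into one cycle with the same vertices.
\end{lemma}
\begin{proof}
Process the switches of a spanning tree one at a time.
When a switch is processed, its edges are present and lie on different cycles.
So the other two sides of its face are absent, and the replacement merges the two cycles.
\end{proof}

Call a cycle in a rectangle \emph{anchored} if it visits all four corners.
Let $A_{a,b}(t)$ be the sum of $e^{t|\gamma|}$ over anchored cycles in a rectangle with $a\ge2$ columns and $b\ge2$ rows of vertices.
Anchored cycles in adjacent rectangles can be merged injectively by a switch at their corners. Hence
\begin{equation}\label{eq:super}
A_{a+a',b}\ge A_{a,b}A_{a',b},\qquad A_{a,b+b'}\ge A_{a,b}A_{a,b'}.
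\end{equation}

We also need to join halves of different cycles.
Suppose that a cycle meets column $x$ and has a vertex to the left of it.
Its \emph{left part} ending in column $x$ is the set of its edges with an endpoint to the left of that column.
This is a union of paths whose ends are distinct vertices of column $x$.
Right parts are defined symmetrically.

Take a left part ending in column $x$ and a right part ending in column $x'\ge x+3$.
Take also a \emph{frame}, that is, a cycle $\Gamma$ in columns $x+1,\dots,x'-1$ that contains all vertical edges of columns $x+1$ and $x'-1$.
Along column $x$, join the first end to the second, the third to the fourth, and so on. Do the same along column $x'$.
Each cycle so formed has a vertical edge that forms a switch with an edge of $\Gamma$.
Lemma~\ref{lem:merge} gives a single cycle containing both parts, which we call their \emph{splice}.
Its vertex set consists of the vertices of $\Gamma$ and an even number of further vertices, which depend only on the two parts.

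\subsection{Inserting a pattern}
A face is \emph{flippable} for $\gamma$ if $\gamma$ contains exactly three of its sides, or if $\gamma$ contains one side and avoids the other two vertices.
Taking the symmetric difference with the boundary of the face exchanges these two cases and changes the length by 2.
A \emph{neck} of $\gamma$ is a gap between consecutive columns that $\gamma$ crosses in rows $0$ and $L$ and nowhere else.

We use two kinds of \emph{window}, each with a marked face.
An edge is \emph{inner} if both its endpoints lie in the window.
\begin{itemize}
\item A \emph{slab} consists of six consecutive columns. Its marked face is the lowest face in its middle gap. It is \emph{usable} for $\gamma$ if $\gamma$ has vertices on both sides of it.
\item A \emph{square} is a translate of $[0,h]^2$, where $h\ge13$ is odd. Its marked face is the corresponding translate of $[4,5]\times[3,4]$. It is \emph{usable} for $\gamma$ if some but not all edges of $\gamma$ are inner.
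\end{itemize}

\begin{lemma}\label{lem:window}
If a window is usable for $\gamma$, then changing only inner edges turns $\gamma$ into a cycle for which the marked face is flippable.
For a slab, the new cycle also has a neck in the middle gap.
\end{lemma}
\begin{proof}
For a slab, splice the left and right parts of $\gamma$, using as frame the boundary of the rectangle formed by the four middle columns.
Since $L\ge2$, the upper two vertices of the marked face are unvisited.

For the square $[0,h]^2$, let $R_i$ be the boundary cycle of $[i,h-i]^2$.
Delete the inner edges of $\gamma$.
What remains is a nonempty union of paths with ends on $R_0$, and the vertices of $R_0$ other than the corners have degree at most 1.
We rebuild a cycle in four steps.

(i) Treat the four corners in turn.
If a corner has degree 1, add one of its two edges in $R_0$.
At most one of these closes a cycle, and we choose one that does not.
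The resulting graph $F$ has no cycle, and each corner has degree 0 or 2.
The only other vertices of $R_0$ that can have degree 2 are the neighbors of corners.

(ii) Add $R_1$, and then treat the four sides of $R_0$.
We describe the bottom side; the others are obtained by rotating the square.
Let $e_1<e_2<\cdots$ be the positions of the vertices of degree 1 on this side.
If their number is even, join $e_1$ to $e_2$, $e_3$ to $e_4$, and so on, by \emph{segments} of the side.
If their number is odd, call the side odd, and join $e_2$ to $e_3$, $e_4$ to $e_5$, and so on, by segments.
In that case put $u=\min(e_1,2)$ and add the part of the side between $u$ and $e_1$.
Then add the edges $(u,0)(u,1)$ and $(u+1,1)(u+1,2)$, and delete the edge $(u,1)(u+1,1)$.

(iii) There is now one vertex of degree 1 for each odd side, so the number of odd sides is even.
These vertices lie on $R_2$, within distance 1 of distinct corners of $R_2$.
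If there are none, add $R_2$.
Otherwise join them in consecutive pairs by disjoint arcs of $R_2$.
In both cases add $R_3$.
Every degree is now 0 or 2.

(iv) Choose the following pairwise disjoint switches.
\begin{itemize}
\item For each segment, take its first edge and the parallel edge of $R_1$. The latter was not deleted, because on an odd side every segment starts beyond $e_1\ge u$.
\item Each arc of $R_2$, or $R_2$ itself, contains the middle edge of some side of $R_2$. Take one such edge and the parallel edge of $R_3$.
\item If no side is odd, at least one of the edges $(3,1)(4,1)$ and $(4,1)(5,1)$ is still unused. Take it and the parallel edge of $R_2$.
\end{itemize}
Since $F$ has no cycle, every cycle of the graph contains a segment or an edge of $R_1$, $R_2$ or $R_3$.
Each segment is linked by a switch to a piece of $R_1$.
Each piece of $R_1$ lies on the same cycle as an arc of $R_2$, or, if no side is odd, is linked to $R_2$ by a switch.
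Each piece of $R_2$ is linked by a switch to $R_3$.
Lemma~\ref{lem:merge} therefore gives a single cycle.
It contains $(4,3)(5,3)$ and avoids $(4,4)$ and $(5,4)$.
\end{proof}

For a family $\mathcal F$ of vertex-disjoint faces, let $m=m(\gamma)$ be the number of its faces that are flippable for $\gamma$.

\begin{lemma}[Pattern theorem]\label{lem:pattern}
For all $\epsilon,T>0$ there is $c>0$ such that every lattice with $V\ge1/c$ has a family $\mathcal F$ satisfying
\[
\Pb_t(X\ge\epsilon V,\ m<cV)\le e^{-cV}\qquad(|t|\le T).
\]
\end{lemma}
\begin{proof}
Choose an odd $h\ge13$ with $4/(h+1)^2\le\epsilon/4$.
If $L+1\ge8h/\epsilon$, pack the lattice with disjoint squares, leaving at most $h(L+1)+h(N+1)\le\epsilon V/4$ vertices uncovered.
At most $\epsilon V/4$ vertices are corners of squares.
A cycle through a non-corner vertex of a square has an inner edge there.
So a cycle of length at least $\epsilon V$ has inner edges in at least $\epsilon V/(2(h+1)^2)$ squares, all of which are usable when $V$ is large.
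If $L+1<8h/\epsilon$, pack the lattice with disjoint slabs instead.
Such a cycle then meets at least $\epsilon(N+1)$ columns, so at least $\epsilon(N+1)/6-3$ slabs are usable.

In both cases, for large $V$, at least $2\delta V$ windows are usable and each has at most $q$ inner edges.
Here $\delta$ and $q$ depend only on $\epsilon$.
Let $\mathcal F$ consist of the marked faces, and let $c\le\delta$.
Applying Lemma~\ref{lem:window} in one window keeps the other usable windows usable, and does not change which other marked faces are flippable.

For each $\gamma$ in the event, fix $J=\lceil\delta V\rceil$ usable windows whose marked faces are not flippable.
For each subset $S$ of them, modify $\gamma$ in the windows of $S$ to obtain a cycle $\gamma_S$.
The set $S$ is obtained from the set of windows with a flippable marked face in $\gamma_S$ by deleting fewer than $cV$ elements.
So there are at most $(e/c)^{cV}$ candidates for $S$ given $\gamma_S$.
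Given also $S$, there are at most $2^{q|S|}$ candidates for $\gamma$, each with $e^{t|\gamma|}\le e^{Tq|S|}e^{t|\gamma_S|}$.
Put $\kappa=(2e^T)^{-q}$.
Summing $\kappa^{|S|}e^{t|\gamma|}$ over all pairs $(\gamma,S)$ gives
\[
(1+\kappa)^J\,\Pb_t(X\ge\epsilon V,\ m<cV)\le(e/c)^{cV}.
\]
The lemma follows by taking $c$ small.
\end{proof}

\subsection{Variance of the length}
Flipping a face of $\mathcal F$ does not affect the other faces of $\mathcal F$.
So the cycles split into classes of size $2^m$, whose members differ by flips.
Let $j$ be the number of faces of $\mathcal F$ with exactly three sides in $\gamma$.
Under $\Pb_t$, conditionally on the class,
\begin{equation}\label{eq:binom}
X=\mathrm{const}+2j,\qquad j\sim\mathrm{Binomial}(m,p),\qquad p=\frac{e^{2t}}{1+e^{2t}}.
\end{equation}

There are at most $V3^k$ cycles of length $k$.
Since $A_{4,3}(0)\ge2$, inequality \eqref{eq:super} gives $Z(0)\ge2^{V/48}$ for $N\ge3$.
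As $3^{1/100}<2^{1/48}$, we get $\Pb(X<V/100)\le e^{-cV}$ for large $V$.
Lemma~\ref{lem:pattern} then gives $\Pb(m<cV)\le2e^{-cV}$.
By \eqref{eq:binom}, $\Var X\ge\E m\ge cV$, and
\begin{equation}\label{eq:char}
|\E e^{i\theta X}|\le\E|\cos\theta|^m\le3e^{-cV\theta^2}\qquad(|\theta|\le\pi/2).
\end{equation}
Both bounds extend to the finitely many lattices with small $V$ after decreasing $c$.
Since $X$ is even, for even $k$ we have
\begin{equation}\label{eq:inv}
\Pb(X=k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\E e^{i\theta(X-k)}\,d\theta .
\end{equation}
By \eqref{eq:char}, this is $O(V^{-1/2})$, which proves Theorem~\ref{thm:all}(a).

\section{Length of cycles in the $L\times N$ lattice}\label{sec:length}
In this section all implied constants are absolute, and $e^{-O(L)}$ denotes a positive number whose reciprocal is at most $e^{O(L)}$.

\subsection{Bivariate generating function}
Cut a cycle at all its necks.
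If it has a neck, this gives a left cap, a sequence of middle pieces, and a right cap.
A cap is a single path in a block of columns, some of which may be empty.
A middle piece is a pair of disjoint paths crossing a block of columns.
Conversely, any such sequence of pieces forms a cycle.

Let $H$, $M$ and $U$ be the generating functions of left caps, middle pieces and cycles without a neck, where $y$ marks visited vertices and $z$ marks columns.
Then
\begin{equation}\label{eq:gf}
\sum_{N,k}C_{L,N}(k)\,y^kz^{N+1}=U(y,z)+\frac{H(y,z)^2}{1-M(y,z)},
\end{equation}
where the sum includes all $N\ge0$.
These three series count walks in the finite graph of connectivity states~\cite{mori} that do not pass through the neck state in between.
Hence they belong to $\mathbb Q(y,z)$.
Write $H_n,M_n,U_n$ for their coefficients of $z^n$ at $y=1$. Note that $H_1=M_1=1$.

Let $T_n=[z^n](1-M(1,z))^{-1}$ be the number of ways to fill $n$ columns between two necks.
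This sequence is supermultiplicative, so $\lambda=\lim T_n^{1/n}$ exists and $T_n\le\lambda^n$.
Since $T_2\ge2$, we have $\sqrt2\le\lambda\le4^{L+1}$.

\begin{lemma}\label{lem:tail}
There is $B=e^{O(L)}$ such that $H_n,M_n,U_n\le B\lambda^ne^{-n/B}$ for all $n$.
\end{lemma}
\begin{proof}
Let $D_n$ count the cycles in $n$ given consecutive columns that meet the first and the last column.
Let $E_n$ count those among them that have no neck, except possibly in the first and last gaps.
The inner edges of a slab have at most $q=2^{12(L+1)}$ subsets.

For $n\ge14$, apply Lemma~\ref{lem:window} to the slabs in columns $2,\dots,7$ and $n-6,\dots,n-1$.
This map is at most $q^2$-to-one.
Its images have necks after columns $4$ and $n-4$, so there are at most $q^2T_{n-8}$ of them.
Thus $D_n\le q^4\lambda^n$, which is also true for $n<14$.

Next choose $J=\lfloor(n-2)/6\rfloor$ disjoint slabs in columns $2,\dots,n-1$.
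Modify a cycle counted by $E_n$ in a subset $S$ of these slabs.
The necks of the result determine $S$, and for fixed $S$ the map is at most $q^{|S|}$-to-one.
Hence $(1+1/q)^JE_n\le D_n$, and so $E_n\le2q^4\lambda^ne^{-n/(12q)}$.

Closing a piece with caps of width one gives $M_n\le E_{n+2}$ and $H_n\le\sum_{r\le n+1}E_r$.
Also $U_n\le n\sum_{r\le n}E_r$.
Since $\lambda e^{-1/(12q)}>1$, the lemma follows.
\end{proof}

\subsection{Dominant pole}
Put $\tilde M(t,\zeta)=M(e^t,\zeta/\lambda)$, and define $\tilde H$ and $\tilde U$ in the same way.
A piece with $n$ columns has at most $(L+1)n$ vertices.
By Lemma~\ref{lem:tail}, the three series are analytic and bounded by $e^{O(L)}$ for $|t|\le1/(4B(L+1))$ and $|\zeta|\le e^{1/(4B)}$.
By Cauchy's estimate, their derivatives of bounded order are $e^{O(L)}$ in the region obtained by replacing $B$ with $2B$.

The series $1/(1-\tilde M(0,\zeta))$ has radius of convergence 1, while $\tilde M(0,\zeta)$ has nonnegative coefficients and a larger radius.
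Therefore $\tilde M(0,1)=1$.
Write $1-\tilde M(0,\zeta)=(1-\zeta)R(\zeta)$.
Then $R(1)\ge1$, and $R$ and $R'$ are bounded by $e^{O(L)}$.
Since $M_1=1$, for $|\zeta|\le1$ we have
\[
|1-\tilde M(0,\zeta)|\ge\frac{1-\operatorname{Re}\zeta}{\lambda}\ge\frac{|1-\zeta|^2}{2\lambda}.
\]
Use $R(1)\ge1$ near $\zeta=1$ and this inequality elsewhere.
With the bound on $R'$, we obtain $\delta,\eta=e^{-O(L)}$ with $\delta\le1/2$ such that $|R(\zeta)|\ge\eta$ for $|\zeta|\le1+\delta$.

Choose $\tau=e^{-O(L)}$ so that $|\tilde M(t,\zeta)-\tilde M(0,\zeta)|\le\eta\delta/8$ for $|t|\le\tau$ and $|\zeta|\le1+\delta$.
Apply Rouch\'e's theorem on the circles $|\zeta|=1+\delta$ and $|\zeta-1|=\delta/4$.
It shows that $1-\tilde M(t,\cdot)$ has exactly one zero $\zeta(t)$ in $|\zeta|\le1+\delta$.
This zero is simple, is analytic in $t$, and satisfies $|\zeta(t)-1|<\delta/4$.
On both circles, $|1-\tilde M|\ge\eta\delta/8$.
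By \eqref{eq:gf} and the residue theorem, with $n=N+1$,
\[
\lambda^{-n}Z(t)=g(t)\zeta(t)^{-n}+O\!\left(e^{O(L)}(1+\delta)^{-n}\right),\qquad
g(t)=\frac{\tilde H(t,\zeta(t))^2}{\zeta(t)\,\partial_\zeta\tilde M(t,\zeta(t))}.
\]
Writing $g$ as an integral over the small circle gives $|g|\le e^{O(L)}$.
Moreover $g(0)\ge\lambda^{-2}/R(1)=e^{-O(L)}$.
After decreasing $\tau$ by a factor $e^{-O(L)}$, we have $|g(t)-g(0)|\le g(0)/2$.
Put $\psi(t)=-\log\zeta(t)$.
For $N\ge K^L$ with $K$ large, and for $|t|\le\tau$, it follows that
\begin{equation}\label{eq:quasi}
\log Z(t)=(N+1)(\log\lambda+\psi(t))+\log g(t)+r(t),\qquad|r(t)|\le e^{O(L)}e^{-\delta N/2},
\end{equation}
with $r$ analytic.
Define
\[
\alpha_L=\psi'(0),\qquad\beta_L=\psi'(0)+g'(0)/g(0),\qquad\sigma_L^2=\psi''(0).
\]
Cauchy's estimate applied to \eqref{eq:quasi} gives the claimed formulas for $\E X$ and $\Var X$, and the bound $\sigma_L^2\le e^{O(L)}$.
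Letting $N\to\infty$ in Theorem~\ref{thm:all}(a) gives $\sigma_L^2\ge cL$.

The equation $M(1,1/\lambda)=1$ shows that $\lambda$ is algebraic.
By implicit differentiation, $\alpha_L$, $\beta_L$ and $\sigma_L^2$ are rational expressions in $\lambda$ and the partial derivatives of $H$ and $M$ at $(1,1/\lambda)$.
Hence they lie in $\mathbb Q(\lambda)$.

\subsection{Local limit theorem}
Let $\phi(\theta)=\E e^{i\theta(X-\alpha_LN)}$.
By \eqref{eq:quasi}, there is $D=e^{O(L)}$ such that
\[
\left|\log\phi(\theta)+\sigma_L^2N\theta^2/2\right|\le D(|\theta|+N|\theta|^3)\qquad(|\theta|\le\tau/2).
\]
Choose $\theta_0=e^{-O(L)}$ with $\theta_0\le\tau/2$ and $D\theta_0\le\min(1,\sigma_L^2/4)$.
For $|\theta|\le\theta_0$,
\[
\left|\phi(\theta)-e^{-\sigma_L^2N\theta^2/2}\right|\le eD(|\theta|+N|\theta|^3)\,e^{-\sigma_L^2N\theta^2/4},
\]
and the integral of the right side is at most $e^{O(L)}/N$.
By \eqref{eq:char}, the integral of $|\phi|$ over $\theta_0\le|\theta|\le\pi/2$ is $O(1/(N\theta_0))=e^{O(L)}/N$.
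The same bound holds for the Gaussian integral over $|\theta|\ge\theta_0$.
Substituting in \eqref{eq:inv} completes the proof of Theorem~\ref{thm:strip}.

\section{Generalization to arbitrary aspect ratio}\label{sec:general}
\subsection{Free energy}
Define
\[
f(t)=\sup_{a,b\ge2}\frac{\log A_{a,b}(t)}{ab}.
\]
This function is convex and nondecreasing.
The boundaries of large rectangles, the unit square, and the trivial bound $4^{ab}$ on the number of cycles give
\begin{equation}\label{eq:fbounds}
\max(0,t)\le f(t)\le\max(0,t)+\log4 .
\end{equation}
The next lemma is a weighted form of known estimates~\cite{bgj,whit}.
The idea of closing many paths into one cycle in a surrounding layer is due to Edwards, and is presented in~\cite{bgj}.

\begin{lemma}\label{lem:free}
In a rectangle with $a\ge5$ columns and $b\ge5$ rows, and for $|t|\le T$, both $\log A_{a,b}(t)$ and $\log Z(t)$ equal $abf(t)+O_T(a+b)$.
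\end{lemma}
\begin{proof}
Translate a cycle to the left until it meets the first column, where it then has a vertical edge.
Merge it by one switch with the ring surrounding the rectangle.
This gives
\[
A_{a,b}\le Z\le a\,e^{O_T(a+b)}A_{a+2,b+2},
\]
and the upper bounds follow from the definition of $f$.

For the lower bounds, consider a block with $a$ columns and $b$ rows.
The \emph{trace} of a cycle not contained in the block is the set of its edges with an endpoint in the block.
Let $P_{a,b}(t)$ be the sum of $e^{tv}$ over all possible traces, where $v$ is the number of visited vertices of the block.
For $a',b'\ge2$, cutting into blocks and using \eqref{eq:super} gives
\[
A_{a',b'}^{\,ab}\le A_{aa',bb'}\le P_{a,b}^{\,a'b'} .
\]
Hence $abf\le\log P_{a,b}$.

A trace is a union of paths ending at distinct vertices of the ring surrounding the block.
Join the ends in consecutive pairs along this ring, and add the next ring outside it.
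Each cycle formed from the trace has an edge on the first ring, which forms a switch with the second ring.
By Lemma~\ref{lem:merge} we obtain an anchored cycle, from which the trace can be recovered.
Thus $P_{a,b}\le e^{O_T(a+b)}A_{a+4,b+4}$, which proves the lower bounds.
\end{proof}

Let $t_c=\sup\{t:f(t)=0\}$.
The counts used after \eqref{eq:binom} give $-\log3\le t_c<0$.

\begin{lemma}\label{lem:convex}
On every compact interval $I\subset(t_c,\infty)$, the function $f(t)-ct^2/2$ is convex for some $c>0$.
\end{lemma}
\begin{proof}
Let $|t|\le T$ on $I$.
For $t\in I$ and large $L$, Lemma~\ref{lem:free} gives $Z(t)\ge e^{cV}$.
Cycles shorter than $\epsilon V$ have total weight at most $V^2(3e^T)^{\epsilon V}$, which is negligible for small $\epsilon$.
By Lemma~\ref{lem:pattern} and \eqref{eq:binom},
\[
(\log Z)''(t)=\Var_tX\ge4p(1-p)\,\E_tm\ge cV .
\]
Divide by $V$ and let $L\to\infty$.
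\end{proof}

\subsection{Number of cycles of a given length}
For $0<\rho<1$ define
\[
s(\rho)=\inf_t\,(f(t)-t\rho).
\]
By \eqref{eq:fbounds} the infimum is attained, and every minimizer satisfies $|t|\le(\log4)/\epsilon$ when $\rho\in[\epsilon,1-\epsilon]$.
If there were two minimizers, then $f$ would be affine with positive slope on an interval, contradicting Lemma~\ref{lem:convex}.
So the minimizer $t(\rho)$ is unique.
Hence the concave function $s$ is continuously differentiable, with $s'(\rho)=-t(\rho)$.
In this subsection, implied constants depend on $\epsilon$, and $L$ is large.

\begin{proof}[Proof of \eqref{eq:ldp}]
The upper bound follows from $C_{L,N}(k)\le e^{-tk}Z(t)$ with $t=t(k/V)$ and Lemma~\ref{lem:free}.

For the lower bound, we exchange halves of a long cycle and a short cycle.
Put $b=L+1$, $n=N+1-20$ and $k'=k-10b$, so that $k'/(nb)\in[\epsilon/2,1-\epsilon/2]$.
Weight the anchored cycles in $n$ columns and $b$ rows by $e^{t|\gamma|}$, and let $T=2(1+\log4)/\epsilon$.
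At $t=-T$, the cycles of length at least $k'$ have total weight at most $e^{-nb}$.
At $t=T$, the other cycles have total weight at most $e^{(T-1)nb}$.
By \eqref{eq:fbounds} and Lemma~\ref{lem:free}, each of these weights is less than half of the total.
By continuity, there is $t\in[-T,T]$ at which the cycles of length at least $k'$ carry exactly half of $A_{n,b}(t)$.
Fix this $t$.

Take anchored cycles $\gamma^+$ and $\gamma^-$ with $|\gamma^+|\ge k'\ge|\gamma^-|$.
Let $\ell(a)$ be the number of vertices of $\gamma^+$ in the first $a$ columns plus the number of vertices of $\gamma^-$ in the other columns.
Then $\ell(0)\le k'\le\ell(n)$ and $|\ell(a+1)-\ell(a)|\le b$.
So we can choose $a\in[1,n-1]$ with $|\ell(a)-k'|\le b$.

Insert 20 new columns after the first $a$ columns, and splice the left part of $\gamma^+$ with the right part of $\gamma^-$.
The splice has length $\ell(a)+d+|\Gamma|$, where $\Gamma$ is the frame, $0\le d\le2b$, and $\ell(a)+d$ is even.
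To obtain length $k$ we need a frame in 18 columns of a prescribed even length in $[7b,11b]$.
Start from the boundary of these columns, which has length $2b+32$.
Raise eight disjoint bottom edges between its 16 interior columns to heights in $[0,b-2]$.
This gives every even length from $2b+32$ to $18b$, so a suitable frame exists when $b\ge7$.

Splice also the left part of $\gamma^-$ with the right part of $\gamma^+$, using the boundary as frame.
The two splices and $a$ determine $(\gamma^+,\gamma^-)$, and their total length is $|\gamma^+|+|\gamma^-|+O(L)$.
Summing over all pairs gives
\[
\tfrac14A_{n,b}(t)^2\le n\,e^{O(L)}\,C_{L,N}(k)e^{tk}\,Z(t).
\]
By Lemma~\ref{lem:free},
\[
\log C_{L,N}(k)\ge Vf(t)-tk-O(N)\ge Vs(k/V)-O(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:ratio}]
Let $t=t(k/V)$, and take $\mathcal F$ from Lemma~\ref{lem:pattern}.
The function $s$ is locally Lipschitz.
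So \eqref{eq:ldp} and Lemma~\ref{lem:free} give a constant $K_1$ such that $\Pb_t(X=k)$ and $\Pb_t(X=k+2)$ are both at least $e^{-K_1N}$.
By \eqref{eq:binom} and Hoeffding's inequality,
\[
\Pb_t\left(|j-pm|>\sqrt{(K_1+1)NV}\right)\le2e^{-(K_1+1)N}.
\]
By Lemma~\ref{lem:pattern}, $\Pb_t(X\ge\epsilon V,\ m<cV)\le e^{-(K_1+1)N}$ for large $L$.
Conditioning $\Pb_t$ on the length gives the uniform distribution on cycles of that length.
So, for a uniformly random cycle of length $k$ or of length $k+2$, we have
\[
m\ge cV\quad\text{and}\quad j=pm\left(1+O(L^{-1/2})\right)
\]
except with probability $3e^{-N}$.

Summing the identity $\binom m{j+1}=\binom mj\frac{m-j}{j+1}$ over classes gives
\[
C_{L,N}(k+2)\,\Pb(j\ge1\mid X=k+2)=C_{L,N}(k)\,\E\left[\frac{m-j}{j+1}\,\Big|\,X=k\right].
\]
The probability on the left is $1-O(e^{-N})$.
The fraction on the right is always at most $V\le(N+1)^2$.
Outside the exceptional event it equals $\frac{1-p}{p}(1+O(L^{-1/2}))$.
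Finally, $(1-p)/p=e^{-2t}=e^{2s'(k/V)}$.
\end{proof}

\subsection{Average length}
\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We first bound $f(0)$ from below.
In a grid with $27\times27$ vertices, more than $1.7\times10^{163}$ self-avoiding paths join two given opposite corners.
This number was computed by Iwashita and colleagues~\cite{oeis} and reproduced in~\cite{morisaki}.
As in~\cite{bgj}, such paths, reflected as needed, can be chained in snake order through an $r\times r$ array of these grids, for any odd $r$.
Closing the resulting path along the outside and letting $r\to\infty$ gives
\[
f(0)\ge\frac{\log(1.7\times10^{163})}{27^2}>0.5155 .
\]

For an upper bound we use the cylinder method of Calkin and Wilf~\cite{cw}.
Let $Y(w)$ be the sum, over all spanning subgraphs with degrees in $\{0,2\}$, of $w$ raised to the number of isolated vertices.
Its column transfer matrix $W$ is indexed by sets of occupied horizontal edges, and is symmetric.
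If $\mu$ is the spectral radius of $W$, then $Y(w)\le\mu^{N+1}$ and $\mu^4\le\operatorname{tr}W^4$.
This trace is the same sum on a cylinder of circumference 4 with $L+1$ rows.
It equals $(S^{L+1})_{\emptyset,\emptyset}$, where $S$ is the symmetric row transfer matrix of the cylinder, restricted to even subsets.
Let $\Lambda(w)$ be the spectral radius of $S$.
Then $Y(w)\le\Lambda(w)^{V/4}$, and so
\begin{equation}\label{eq:mgf}
\E\,w^{V-X}\le\frac{Y(w)}{Z(0)}\le\exp\left(V\left(\tfrac14\log\Lambda(w)-0.5155\right)+O(N)\right).
\end{equation}
The Appendix shows that $\Lambda(1.7)\le19.58$ and $\Lambda(0.3)\le6.8$. Moreover,
\[
\tfrac14\log19.58-0.43\log1.7<0.51546,\qquad\tfrac14\log6.8-0.03\log0.3<0.51536 .
\]
For large $L$, Markov's inequality in \eqref{eq:mgf} shows that the events $V-X\ge0.43V$ and $V-X\le0.03V$ are exponentially unlikely.
Jensen's inequality in \eqref{eq:mgf} gives the bounds on $\E X$.
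Letting $N\to\infty$ gives the bounds on $\alpha_L$.
\end{proof}

We finish with weighted cycles. Put $y_c=e^{t_c}<1$.

\begin{corollary}\label{cor:weight}
Choose a cycle $\gamma$ with probability proportional to $y^{|\gamma|}$, and let $L\to\infty$ with $N\ge L$.
\begin{enumerate}
\item[(a)] For all $y>y_c$ outside a countable set, $X/V$ converges in probability and in mean to $\rho(y)=f'(\log y)\in(0,1)$. The function $\rho$ is strictly increasing.
\item[(b)] For almost every $y>y_c$, the average length is $\rho(y)V+O(V/\sqrt L)$. Moreover, there is $\sigma(y)>0$ such that
\[
\Pb_{\log y}(X=k)=\exp\left(-(1+o(1))\frac{(k-\rho(y)V)^2}{2\sigma(y)^2V}\right)
\]
for even $k$ with $V/\sqrt L\ll|k-\rho(y)V|\ll V$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $t=\log y$.
A convex function is differentiable outside a countable set.
At a point of differentiability, Lemma~\ref{lem:free} and Markov's inequality for $e^{\pm\delta X}$, with small $\delta$, give convergence in probability.
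Convergence in mean follows since $0\le X/V\le1$.
The other claims of (a) follow from Lemma~\ref{lem:convex} and \eqref{eq:fbounds}.

By convexity, for almost every $t$ there is an expansion
\[
f(t+\delta)=f(t)+\rho\delta+\sigma^2\delta^2/2+o(\delta^2),
\]
and $\sigma^2>0$ by Lemma~\ref{lem:convex}.
The mean $(\log Z)'(t)$ lies between the difference quotients of $\log Z$ with steps $\pm L^{-1/2}$.
By Lemma~\ref{lem:free}, both are $\rho V+O(V/\sqrt L)$.
Finally, put $x=k/V-\rho$. By \eqref{eq:ldp},
\[
\log\Pb_t(X=k)=V\inf_\delta\left[f(t+\delta)-f(t)-\rho\delta-x\delta\right]+O(N).
\]
The infimum is $-(1+o(1))x^2/(2\sigma^2)$ as $x\to0$, and $N=o(Vx^2)$ in the stated range.
\end{proof}

\section{Summary}\label{sec:sum}
We obtained the average length, the variance and the local distribution of the length of cycles in the $L\times N$ lattice for every $L\ge2$, uniformly for $N\ge K^L$.
For wide lattices of any aspect ratio, we obtained the asymptotics of the number of cycles of each length and of the ratios of consecutive counts, together with explicit bounds on the average length.

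We have not proved that $\E X/V$ converges as $L\to\infty$ for uniformly random cycles.
This would follow from the differentiability of $f$ at $0$, and our arguments do not exclude that $y=1$ belongs to the countable exceptional set of Corollary~\ref{cor:weight}.
For the same reason, that corollary answers the analogue for cycles in rectangles of the density question in~\cite{dky} only outside a countable set of weights.
A central limit theorem for widths much larger than $\log N$ also remains open.

\section*{Appendix}
We bound $\Lambda(w)$.
Suppose that the sets of occupied edges below and above a ring of four vertices are $\xi$ and $\xi'$.
The occupied ring edges must have odd degree exactly on the symmetric difference of $\xi$ and $\xi'$, which leaves two complementary choices.
A choice is allowed if it avoids the vertices of $\xi\cap\xi'$.
The even subsets fall into four classes: the empty set, adjacent pairs, opposite pairs, and the full set.
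On vectors that are constant on each class, $S$ acts as
\[
\bar S(w)=\begin{pmatrix}
w^4+1&4w^2+4&4w&2\\
w^2+1&w^2+4&2w&1\\
2w&4w&w^2+2&0\\
2&4&0&1
\end{pmatrix}.
\]
If $v$ is a positive vector and $\bar S(w)v\le\Lambda'v$ entrywise, then $\Lambda(w)\le\Lambda'$.
For $v=(1,\ 0.44,\ 0.436,\ 0.203)$,
\[
\bar S(1.7)\,v\le(19.570,\ 8.607,\ 8.525,\ 3.963)\le19.58\,v .
\]
For $v=(1.23,\ 1,\ 0.413,\ 1.116)$,
\[
\bar S(0.3)\,v\le(8.328,\ 6.795,\ 2.802,\ 7.576)\le6.8\,v .
\]

\end{document}
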